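\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Solitary waves with arbitrary dispersion]{Existence of solitary waves in the Kuramoto--Sivashinsky equation with arbitrary dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the 1980s Kawahara and Toh found numerically that solutions of the Kuramoto--Sivashinsky equation with a dispersive term organize themselves into solitary pulses. Much of the later theory of waves on falling films is built from these pulses. Their existence has been proved when the dispersion coefficient $\delta$ is large, when it is zero or close to zero, and at one intermediate value where there is a formula. We prove that a single-humped solitary wave exists for every $\delta$, and that a connected family of such waves extends from $\delta=0$ to arbitrarily large $\delta$. For $|\delta|\le1/\sqrt3$ we obtain a Shilnikov orbit, and infinitely many waves with each number of humps greater than one. The proof is by shooting. It uses no small parameter and no numerical integration.
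\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}
U_t+UU_x+U_{xx}+\delta U_{xxx}+U_{xxxx}=0,\label{pde}
\end{equation}
known as the generalized Kuramoto--Sivashinsky, or KdV--Kuramoto--Sivashinsky, equation. It describes long waves on a liquid film flowing down a wall \cite{benney,topper}. The second derivative destabilizes long waves, the fourth damps short ones, and the real number $\delta$ measures dispersion. A \emph{solitary wave} is a nonzero solution $U=\phi(x-ct)$ such that $\phi$ and its derivatives tend to zero at $\pm\infty$. Replacing $U(x,t)$ by $-U(-x,t)$ changes the signs of $\delta$ and $c$, so we assume $\delta\ge0$.

Kawahara \cite{kawahara} and Kawahara and Toh \cite{kt} described the dynamics of (\ref{pde}) in terms of interacting pulses. Computations give a pulse with one large hump at each value of $\delta$, and theories of bound states and pulse trains start from this solution; see \cite{cdk,films}. To our knowledge, existence has been proved in only three situations.

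For large $\delta$ the equation is a singular perturbation of the Korteweg--de Vries equation, and one soliton persists. This was proved by Ogawa \cite{ogawa}; see also Derks and van Gils \cite{derks}. For $\delta=4$ there is the exact solution
\[
\phi(\xi)=15\operatorname{sech}^2(\xi/2)\,\bigl(1-\tanh(\xi/2)\bigr),\qquad c=6,
\]
given in \cite{kudryashov}. For $\delta=0$, homoclinic orbits were conjectured by Michelson \cite{michelson}, and Wilczak \cite{wilczak} proved with computer assistance that they occur at countably many speeds. Ib\'a\~nez and Rodr\'\i guez \cite{ir}, and the same authors with Barrientos \cite{bir}, obtained them for $\delta$ near zero by perturbing a cycle which contains an explicit front of Kuramoto and Tsuzuki \cite{kuramoto}.

Here we prove existence for all $\delta$, with a description of the shape and explicit lower bounds for the speed. We also obtain infinitely many solitary waves throughout an explicit interval of $\delta$ containing zero.

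We use topological shooting in the form employed for nerve pulses by Hastings \cite{hastings} and Hastings and McLeod \cite{hmc}. The shooting set is defined by a sequence of events along the unstable manifold, and tangencies on its boundary are excluded one at a time. For (\ref{pde}) the main difficulty is that the tail of the wave may oscillate, and that periodic and chaotic orbits may lie nearby. We must prevent the boundary orbit from approaching one of these. The multiple pulses are then obtained by the mechanism familiar from \cite{shilnikov,eff,h82}.

\section{Statement of results}

After one integration, the profile of a solitary wave satisfies
\begin{equation}
\phi'''+\delta\phi''+\phi'=c\phi-\tfrac12\phi^2.\label{tw}
\end{equation}
The constant solutions are $0$ and $2c$. For $c>0$ the polynomial
\begin{equation}
X^3+\delta X^2+X-c\label{cubic}
\end{equation}
has exactly one positive root $\lambda$, which increases with $c$.

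We call a solitary wave with $c>0$ \emph{single-humped} if there are $\xi_1<\xi_2$ such that
\[
\phi'>0\text{ on }(-\infty,\xi_1),\quad \phi(\xi_1)>2c,\quad
\phi'<0\text{ on }(\xi_1,\xi_2],\quad |\phi|<\tfrac54c\text{ on }(\xi_2,\infty).
\]
For $N\ge2$ we call it \emph{$N$-humped} if it crosses the level $2c$ exactly $2N$ times.

\begin{theorem}\label{thm1}
For every $\delta\ge0$, equation (\ref{pde}) has a single-humped solitary wave $\phi$. It satisfies
\[
c>\delta,\qquad 11\lambda^2+\delta\lambda>4,\qquad \max\phi<7c.
\]
If the roots of (\ref{cubic}) are all real, then $\phi$ is positive and has only one critical point. Otherwise $\phi$ changes sign infinitely often.
\end{theorem}

\begin{theorem}\label{thm2}
There is a connected set of pairs $(\delta,c)$, whose projection on the $\delta$ axis is $[0,\infty)$, at each point of which there is a wave as in Theorem \ref{thm1}.
\end{theorem}

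\begin{theorem}\label{thm3}
Let $0\le\delta\le1/\sqrt3$. The speed $c^*$ of the wave in Theorem \ref{thm1} can be chosen so that, for each $N\ge2$, there are $N$-humped solitary waves at infinitely many speeds accumulating at $c^*$. At $c=c^*$, equation (\ref{tw}) has infinitely many periodic orbits and suspended horseshoes.
\end{theorem}

For the proofs we put $\phi(\xi)=2c\,u(\lambda\xi)$, and from now on $t$ denotes the argument of $u$. Then
\begin{equation}
mu'''+nu''+gu'=u(1-u),\qquad m+n+g=1,\label{ode}
\end{equation}
where
\begin{equation}
p:=(m,n)=\frac{(\lambda^2,\ \delta\lambda)}{\lambda^2+\delta\lambda+1},\qquad \frac{ng}m=\frac\delta c.\label{path}
\end{equation}
We let $p$ range over
\[
\mathcal R=\{(m,n):\ m>0,\ n\ge0,\ m+n\le1,\ 3m+n\ge\tfrac45\},
\]
and denote by $\Gamma$ the edge of $\mathcal R$ on which $3m+n=\frac45$. For fixed $\delta$, the point (\ref{path}) is in $\mathcal R$ exactly when $\lambda\ge\lambda_0(\delta)$, the positive root of $11\lambda^2+\delta\lambda=4$. It moves from $\Gamma$ to $(1,0)$ as $\lambda$ goes from $\lambda_0(\delta)$ to $\infty$. The following notation is used throughout:
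\[
\theta=\tfrac58,\qquad r=m+n,\qquad \sigma=3m+n,\qquad \kappa=\tfrac12(1+r),\qquad \alpha=r/\sqrt m,
\]
\[
\rho=\exp\bigl(-\pi\alpha/\sqrt{4-\alpha^2}\bigr)\ \text{ if }\alpha<2,\qquad \rho=0\ \text{ if }\alpha\ge2.
\]
On $\mathcal R$ we have $\frac4{15}\le r\le1$ and $\alpha\ge\sqrt r$.

The characteristic polynomial of (\ref{ode}) at zero is $(X-1)(mX^2+rX+1)$. Thus the origin is hyperbolic, with a one-dimensional unstable manifold. We write $u$ for the solution on the branch of this manifold which starts into $u>0$, translated so as to depend continuously on $p$. The next two lemmas describe its first rise. They are proved in Appendix \ref{appA}.

\begin{lemma}\label{rise}
For $p\in\mathcal R$ the function $u'$ has a first zero $t_1$, and $M=u(t_1)$ satisfies
\[
1<M\le\tfrac{12}{25}+\tfrac{14}5r.
\]
Write $u'=uS(u)$ on $(-\infty,t_1)$. If $\sigma\le1$, $A=1/(1+2\sigma)$ and $\gamma=1-2A$, then
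\[
S(u)^2>(1-u)(1+\gamma u)\ \text{ on }(0,1],\qquad S(u)<1-Au\ \text{ on }(0,M).
\]
\end{lemma}

\begin{lemma}\label{size}
For $p\in\mathcal R$ we have $\rho M<\theta$ and $g\rho M<\kappa\theta$.
\end{lemma}

\section{Proof of Theorem \ref{thm1}}

\subsection{The first hump}

A solution of (\ref{ode}) can be continued as long as $u$ is bounded. If $u$ is bounded and monotone on a half line, then it tends to $0$ or $1$ and its derivatives tend to zero. We use these standard facts without comment. Define
\begin{align*}
y&=mu''+nu'+gu,& H&=uy-\tfrac m2u'^2-\tfrac g2u^2,\\
z&=mu''+ru'+u,& E&=\tfrac m2(u'+u)^2+\tfrac12(1+n)u^2.
\end{align*}
Then $z=y+mu'+ru$ and $H=uz-E$, and (\ref{ode}) gives
\begin{equation}
y'=u(1-u),\qquad z'=z-u^2,\qquad H'=nu'^2+u^2(1-u).\label{ids}
\end{equation}
Note that $E=\kappa u^2$ where $u'=0$. Since $u$ is analytic and not constant, $e^{-t}z$ is strictly decreasing. In particular $z$ has at most one zero, and is negative after it.

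We need three comparisons for second order inequalities.

\begin{proposition}\label{comp}
Let $q(t_0)=Q>0$ and $q'(t_0)=0$. Let $J$ be an interval with endpoint $t_0$, in whose interior $q<Q$ and $q'\ne0$. The following hold on $J$.

\emph{(a)} If $J$ is to the right of $t_0$ and $mq''+rq'+q\ge0$, then $q\ge-\rho Q$.

\emph{(b)} If $q\ge0$ and $q''+aq'+bq\le0$ with $2b>a^2$, then $q'^2\ge(2b-a^2)\,q(Q-q)$.

\emph{(c)} If $J$ is to the left of $t_0$, $q\ge0$ and $mq''+rq'+q\ge0$, then
\[
\sqrt m\,q'\le\sqrt{Q^2-q^2}+\alpha(Q-q).
\]
\end{proposition}

\begin{proof}
Regard $V=|q'|$ as a function of $q$, so that $q''=VV_q$. In each case we compare $V$ with a function $V_0$ which also vanishes at $Q$. It is enough to show that a violation of the claimed inequality cannot grow as $q$ decreases.

For (a), $-mVV_q\le q-rV$. Let $V_0$ be the speed of the solution of $mq''+rq'+q=0$ with the same data. It is positive on $(-\rho Q,Q)$ and tends to zero at $-\rho Q$. Where $V>V_0$ we have $-(V^2-V_0^2)_q\le0$. So $V\le V_0$, and $q$ cannot pass $-\rho Q$.

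For (b), let $K^2=2b-a^2$ and $V_0^2=K^2q(Q-q)$. Where $V<V_0$,
\[
-VV_q\ge bq-|a|V_0\ge bq-\tfrac12a^2q-\tfrac12K^2(Q-q)=-V_0(V_0)_q.
\]
For (c), let $V_0$ be the asserted bound for $q'$. Where $V>V_0$ we have $-V_q\le q/(mV)+r/m\le-(V_0)_q$.
\end{proof}

The characteristic polynomial at $u=1$ has a negative root $-k$, and we write
\begin{equation}
mX^3+nX^2+gX+1=m(X+k)(X^2+aX+b),\qquad b>0.\label{factor}
\end{equation}

\begin{lemma}\label{top}
For $p\in\mathcal R$ the function $q=u-1$ satisfies $q''+aq'+bq<0$. Also $u''(t_1)<0$, and after $t_1$ the solution passes below $1$ before $u'$ vanishes again.
\end{lemma}

\begin{proof}
The function $Z=q''+aq'+bq$ satisfies $Z'+kZ=-q^2/m$ and is bounded as $t\to-\infty$. Hence $Z<0$. So $u''<0$ at every critical point with $u\ge1$, and $u'<0$ after $t_1$ for as long as $u\ge1$.

If $X^2+aX+b$ had real roots, they would be negative. Two more integrations from $-\infty$ would then give $q<0$ everywhere, contrary to $M>1$. So the roots are complex. By variation of constants, for half a period after $t_1$ the function $q$ lies below the solution of $q''+aq'+bq=0$ with the same data. That solution changes sign during this time, and therefore so does $q$.
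\end{proof}

\subsection{The tail}

We say that $t_2$ \emph{exists} if there is a $t_2>t_1$ with $u'<0$ on $(t_1,t_2]$ and $u(t_2)=\theta$. After $t_2$ we control the solution with
\[
\Phi=-H-\theta z=E-(u+\theta)z.
\]

\begin{lemma}\label{block}
Suppose that $p\in\mathcal R$, that $t_2$ exists, and that $u\le\theta$ on $[t_2,T]$, with $z(T)\ge0$ and $\Phi(T)\ge0$. Then on $[t_2,T)$ we have $z>0$, $\Phi>0$ and $u\ge-\rho M$, and $uu''<0$ wherever $u'=0$.
\end{lemma}

\begin{proof}
We know that $z>0$ before $T$. On $[t_2,T]$,
\[
2\theta z\ge(u+\theta)z=E-\Phi\ge\tfrac12u^2-\Phi.
\]
By (\ref{ids}), and because $2\theta=\frac54$,
\[
\Phi'=-nu'^2-u^2(1-\theta-u)-\theta z\le\tfrac12\Phi-u^2(\theta-u).
\]
So $e^{-t/2}\Phi$ is strictly decreasing, and $\Phi>0$ on $[t_2,T)$. Hence $H<0$ there. At a critical point $H=muu''+\frac g2u^2$, and so $uu''<0$. Finally, every interval of decrease starts at a positive maximum no larger than $M$, and Proposition \ref{comp}(a) gives $u\ge-\rho M$.
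\end{proof}

The next lemma is the main step. It separates the solutions which return to the level $\theta$ from those on which $z$ becomes negative first.

\begin{lemma}\label{return}
Suppose that $p\in\mathcal R$, that $t_2$ exists, and that $u$ first returns to $\theta$ at $\tau>t_2$. If $z(\tau)\ge0$ and $\Phi(\tau)\ge0$, then $u'(\tau)>0$ and $z(\tau)>0$.
\end{lemma}

\begin{proof}
Suppose that $u'(\tau)=0$ or $z(\tau)=0$. In the first case $\Phi(\tau)=\kappa\theta^2-2\theta z(\tau)$, so in both cases
\begin{equation}
z(\tau)\le\tfrac12\kappa\theta<\theta^2.\label{ztau}
\end{equation}
Let $\tau_0$ be the last critical point of $u$ before $\tau$. By Lemmas \ref{block} and \ref{size}, $u(\tau_0)=-\nu$ with
\begin{equation}
0<\nu<\theta,\qquad g\nu<\kappa\theta.\label{nu}
\end{equation}

First let $\alpha>1$. On $[\tau_0,\tau]$ we have $z'\ge z-\theta^2$, so (\ref{ztau}) gives $z\le\theta^2$ there. Proposition \ref{comp}(a), applied to $q=\theta^2-u$, yields $\theta-\theta^2\le\rho(\theta^2+\theta)$, or $\rho\ge\frac3{13}$. But $\rho<e^{-\pi/\sqrt3}<\frac16$.

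Now let $\alpha\le1$. By (\ref{ids}), $(H+\nu y)'\ge u(1-u)(u+\nu)$. Integration over $[\tau_0,\tau]$ gives
\begin{equation}
(\theta+\nu)\,y(\tau)\ge\tfrac g2(\theta^2-\nu^2)+I_+-I_-,\label{lap}
\end{equation}
where $I_+$ and $I_-$ are the integrals of $|u|(1-u)(u+\nu)\,dt$ over the parts with $u>0$ and $u<0$. Proposition \ref{comp}(b) applies to $q=-u$, with $2b-a^2=(2-\alpha^2)/m\ge1/m$. Hence
\[
I_-\le\sqrt m\int_0^\nu(1+s)\sqrt{s(\nu-s)}\,ds=\frac\pi8\sqrt m\,\nu^2\Bigl(1+\frac\nu2\Bigr)<0.52\sqrt m\,\nu\theta.
\]
If $z(\tau)=0$, then $y(\tau)\le-r\theta$, and (\ref{lap}) gives $2r\nu\theta\le I_-$. Thus $2r<0.52\sqrt r$, which is false for $r\ge\frac4{15}$.

It remains to consider $u'(\tau)=0$. On $[0,\theta]$ the concave function $(1-u)(u+\nu)$ is at least $\frac34\nu$. We use Proposition \ref{comp}(c), and then Jensen's inequality for the probability measure $d\mu=u\,du/(\theta\sqrt{\theta^2-u^2})$ on $(0,\theta)$. Since $\sqrt{(\theta-u)/(\theta+u)}$ has mean $1-\log2$, we find
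\[
I_+\ge\frac34\sqrt m\,\nu\theta\int\frac{d\mu}{1+\sqrt{(\theta-u)/(\theta+u)}}
\ge\frac{3\sqrt m\,\nu\theta}{4(2-\log2)}>0.57\sqrt m\,\nu\theta.
\]
So $I_+>I_-$, and (\ref{lap}) gives $y(\tau)>\frac g2(\theta-\nu)$. By (\ref{nu}),
\[
z(\tau)=y(\tau)+r\theta>\kappa\theta-\tfrac12g\nu>\tfrac12\kappa\theta,
\]
which contradicts (\ref{ztau}).
\end{proof}

\subsection{The shooting set}

Let
\[
\Lambda=\{p\in\mathcal R:\ t_2\text{ exists, and for some }t_3>t_2,\ u<\theta\text{ on }(t_2,t_3]\text{ and }z(t_3)<0\}.
\]
Because $u''(t_1)<0$ and $u'(t_2)<0$, the times $t_1$ and $t_2$ vary continuously and $\Lambda$ is open in $\mathcal R$. Closures and boundaries are taken relative to $\mathcal R$. For $p\in\Lambda$,
\begin{equation}
\text{if }t>t_2\text{ and }z(t)\ge0,\text{ then }u(t)<\theta\text{ and }\Phi(t)\ge0.\label{star}
\end{equation}
Indeed, $z$ then has its zero at some $T\in[t,t_3)$, where $\Phi=E\ge0$, and Lemma \ref{block} applies.

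\begin{lemma}\label{boundary}
If $p\in\partial\Lambda$, then $t_2$ exists, and $u<\theta$, $z>0$ and $\Phi\ge0$ on $(t_2,\infty)$. The orbit of $u$ is homoclinic to the origin.
\end{lemma}

\begin{proof}
Choose $p_j\in\Lambda$ tending to $p$, and mark the corresponding quantities with the index $j$.

Suppose that $t_2$ does not exist. By Lemma \ref{top}, and since there is no equilibrium in $[\theta,1)$, the function $u'$ has a first zero $\tau>t_1$, with $\theta\le u(\tau)<1$ and $u''(\tau)\ge0$. If $u''(\tau)=0$, then $u'''(\tau)>0$, so that $u'>0$ just before $\tau$. Hence $u''(\tau)>0$, and $u_j'$ has a zero $\tau_j\to\tau$. We have $t_{2,j}<\tau_j$, which forces $u(\tau)=\theta$ and $t_{2,j}\to\tau$. But then $z(\tau)>\theta$ and $\Phi(\tau)=\kappa\theta^2-2\theta z(\tau)<0$. For large $j$ this contradicts (\ref{star}) at $\tau_j$. So $t_2$ exists.

Let $(t_2,\tau)$ be the maximal interval on which $u<\theta$. Since $p\notin\Lambda$, we have $z>0$ there. Passing to the limit in (\ref{star}) gives $\Phi\ge0$ there too. Also $z=O(e^t)$ and $mu''+ru'+u=z$, so the solution does not blow up at a finite $\tau$. If $\tau<\infty$, Lemma \ref{return} shows that $u>\theta$ and $z>0$ at some time just after $\tau$. The same holds for $u_j$ and $z_j$ when $j$ is large, contrary to (\ref{star}). Thus $\tau=\infty$.

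On $(t_2,\infty)$ we now have $H<0$ and $H'\ge(1-\theta)u^2$. Therefore $u\in L^2(t_2,\infty)$, and $0<\theta z\le-H(t_2)$. Since $z$ is bounded,
\[
z(t)=\int_t^\infty e^{t-s}u(s)^2\,ds\to0\qquad(t\to\infty).
\]
The equation $mu''+ru'+u=z$ then shows that $u$, $u'$ and $u''$ tend to zero.
\end{proof}

\subsection{Large and small speeds}

Let $F(u)=\frac12u^2-\frac13u^3$.

\begin{lemma}\label{fast}
The point $(1,0)$ belongs to $\Lambda$.
\end{lemma}

\begin{proof}
Here $u'''=u(1-u)$, so $(u'u''-F(u))'=u''^2$ and $u'u''>F(u)$ for all $t$. Since $F>0$ on $(0,\frac32)$, we have $M>\frac32$. With Lemma \ref{top}, the same inequality shows that $t_2$ exists. On the descent, $d(u'^3)/du=3u'u''>3F(u)$, and so
\[
|u'(t_2)|^3>3\int_{5/8}^{3/2}F(u)\,du>\tfrac13>\theta^3.
\]
Also $u''(t_2)<0$. Hence $z=u''+u'+u$ is negative at $t_2$, and any $t_3$ slightly larger than $t_2$ will do.
\end{proof}

\begin{lemma}\label{speed}
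If $ng\ge m$, then (\ref{ode}) has no orbit homoclinic to the origin.
\end{lemma}

\begin{proof}
Put $\ell=(m+ng)/(2m)\ge1$. Differentiation shows that
\[
\Bigl(\tfrac12(mu''+nu')^2+\tfrac12mg\,u'^2-mu(1-u)u'-nF(u)\Bigr)'=2m(u-\ell)u'^2.
\]
So a homoclinic solution has $\int(u-\ell)u'^2\,dt=0$, as well as $\int u''u'^2\,dt=0$. With $W=mu''+gu$, this gives $\int(W-g\ell)u'^2\,dt=0$. On the other hand,
\[
W'+\tfrac nmW=\ell^2-(u-\ell)^2.
\]
Integrating from $-\infty$, we get $W<m\ell^2/n=g\ell^2/(2\ell-1)\le g\ell$ everywhere, a contradiction.
\end{proof}

\begin{lemma}\label{slow}
If $p\in\Gamma$ and $ng\le m$, then $p\notin\overline\Lambda$.
\end{lemma}

The proof is an estimate of one integral and is given in Appendix \ref{appB}.

We can now prove Theorem \ref{thm1}. By Lemmas \ref{boundary}, \ref{speed} and \ref{slow}, the connected set $\Gamma$ does not meet $\partial\Lambda$ and has points outside $\Lambda$. Hence $\Gamma\cap\overline\Lambda=\emptyset$. Fix $\delta\ge0$, let $p(\lambda)$ be given by (\ref{path}), and put
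\begin{equation}
\lambda^*=\inf\{\lambda\ge\lambda_0(\delta):\ p(\lambda)\in\Lambda\}.\label{lstar}
\end{equation}
The set is nonempty by Lemma \ref{fast}. Thus $\lambda_0(\delta)<\lambda^*<\infty$ and $p(\lambda^*)\in\partial\Lambda$.

Consider any $\lambda$ with $p(\lambda)\in\partial\Lambda$. Lemma \ref{boundary} gives a solitary wave, which is single-humped by Lemmas \ref{block} and \ref{size}. Lemma \ref{speed} gives $c>\delta$, and Lemma \ref{rise} gives $\max\phi=2cM<7c$. If the roots of (\ref{cubic}) are real, then $\rho=0$. Lemma \ref{block} then excludes a minimum after $t_2$, so $u$ decreases to zero. Otherwise the flow on the stable manifold is a focus, and $u$ changes sign infinitely often. This proves Theorem \ref{thm1}.

\subsection{Proofs of Theorems \ref{thm2} and \ref{thm3}}

For $D>0$ the set $\{0\le\delta\le D,\ \lambda_0(\delta)\le\lambda\le\infty\}$ is a topological rectangle, which (\ref{path}) maps continuously into $\mathcal R$. The preimage of $\partial\Lambda$ is compact. It misses the bottom and the top, and meets every path between them. By a standard separation theorem in the plane, it contains a continuum joining the other two sides. The points of $\delta=0$ which lie on such a continuum form a nonempty compact set, and these sets decrease as $D$ increases. Choose a point common to them all. The union of the continua through that point proves Theorem \ref{thm2}.

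For Theorem \ref{thm3} take $\lambda^*$ from (\ref{lstar}). Since $12\delta^2\le4$, we have $\lambda^*>\lambda_0(\delta)\ge\delta$. Hence $r<2m$ and $r^2<4m$. The eigenvalues at the origin are therefore $1$ and $-\beta\pm i\omega$, with $\omega>0$ and $0<\beta=r/(2m)<1$. Shilnikov's theorem \cite{shilnikov,tresser} says that every neighborhood of a homoclinic orbit of an analytic vector field in $\mathbb R^3$ with such eigenvalues contains infinitely many periodic orbits and suspended horseshoes. This proves the last assertion.

Results on multiple pulses usually assume that the homoclinic orbit splits with nonzero derivative. We have not shown this, so we give the argument. Fix $\eta>0$ with $(1+\eta)\beta<1$. Near the origin take real-analytic coordinates $(w,\zeta)\in\mathbb C\times\mathbb R$, depending analytically on $\lambda$, in which the stable manifold is $\zeta=0$ and our branch of the unstable manifold is $w=0$, $\zeta>0$. We can arrange that
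\begin{equation}
\zeta'=(1+e_1)\zeta,\qquad w'=(-\beta+i\omega+e_2)w\label{local}
\end{equation}
in the cylinder $|w|\le d_0$, $|\zeta|\le d_0$. The functions $e_1,e_2$ are as small as we wish when $d_0$ and $|\lambda-\lambda^*|$ are small. We also require $|u|<\theta$ in the cylinder.

The flow along the pulse maps a neighborhood of $w=0$ in the top of the cylinder diffeomorphically into its side. On the way, $u$ crosses $1$ exactly twice. Let $\Delta(w,\lambda)$ be the $\zeta$ coordinate of the image. The real-linear functional $L=\partial_w\Delta(0,\lambda^*)$ is not zero, and $d_1(\lambda)=\Delta(0,\lambda)$ is analytic and vanishes at $\lambda^*$.

If $\lambda$ is near $\lambda^*$ and $d_1(\lambda)<0$, the solution leaves the cylinder close to the negative branch of the unstable manifold. There $z<0$, so $p(\lambda)\in\Lambda$. If $d_1(\lambda)=0$, the orbit is homoclinic and $p(\lambda)\notin\Lambda$. By (\ref{lstar}), $d_1$ is not identically zero and is nonnegative to the left of $\lambda^*$. It is therefore positive and monotone on some interval with right endpoint $\lambda^*$.

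Let $I=[\varepsilon^{1+\eta},\varepsilon]$. An orbit entering the side with $\zeta=d\in I$ reaches the top after a time whose ratio to $\log(d_0/d)$ is close to $1$. If $e_1,e_2$ are small enough, (\ref{local}) shows that its exit point $w$ has two properties as $\varepsilon\to0$. First, $w\to0$ and $|w|/\varepsilon\to\infty$, uniformly for $d\in I$. Second, the angles through which $w$ has turned for $d=\varepsilon^{1+\eta}$ and for $d=\varepsilon$ differ by an amount tending to infinity.

Fix a small $\varepsilon$, and let $d_N(\lambda)$ be the value of $\zeta$ at the $N$th entry of the solution through the side. Let $J_1$ be the compact interval just to the left of $\lambda^*$ which $d_1$ maps onto $I$. Suppose that $d_N$ is defined and continuous on a compact interval $J_N\subset J_1$ and maps it onto $I$. With $w$ the next exit point,
\[
d_{N+1}=\Delta(w,\lambda)=d_1(\lambda)+Lw+o(|w|),\qquad 0<d_1(\lambda)\le\varepsilon,
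\]
where the error is uniform in $N$ as $\varepsilon\to0$. As $\lambda$ crosses $J_N$, the point $w$ takes every direction. So $d_{N+1}$ takes a negative value and a value greater than $\varepsilon$. It therefore has a zero, which gives an $(N+1)$-humped wave, and it maps some compact interval $J_{N+1}\subset J_N$ onto $I$. By induction, $J_1$ contains values of $\lambda$ giving every $N\ge2$. Since $J_1$ omits $\lambda^*$ and tends to it as $\varepsilon\to0$, Theorem \ref{thm3} follows.

\section{Discussion}

\subsection{Uniqueness and the range of multiple pulses}
We have not proved that the single-humped wave is unique, or that the set in Theorem \ref{thm2} is a curve. The proof of Theorem \ref{thm3} applies whenever $\lambda^*>\delta$, that is, whenever $c^*>\delta+2\delta^3$. The number $1/\sqrt3$ comes from our lower bound for $\lambda^*$, and we do not claim that it is sharp.

\subsection{The triple zero eigenvalue}
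After scaling, (\ref{tw}) is part of the limiting family for an equilibrium with three zero eigenvalues \cite{acst,ir}. The Shilnikov orbits constructed for this family in \cite{ir,bir} lie near the case where volume is preserved. Theorem \ref{thm3} supplies such orbits at every rate of volume contraction $\delta$ up to $1/\sqrt3$.

\subsection{Stability}
The zero solution of (\ref{pde}) is unstable to long waves. The linearization about any solitary wave therefore has unstable essential spectrum in $L^2(\mathbb R)$. The relevant question is whether the pulse escapes from the growing disturbance; see \cite{films}. Our arguments do not address this.

\appendix

\section{Proofs of Lemmas \ref{rise} and \ref{size}}\label{appA}

\subsection{Proof of Lemma \ref{rise}}

While $u'=uS(u)>0$, the first identity in (\ref{ids}) reads
\begin{equation}
\mathcal D[S](u):=\frac m2\frac{d}{du}(u^2S^2)+nuS+gu=\int_0^u\frac{1-s}{S(s)}\,ds.\label{S}
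\end{equation}
The function $S$ is analytic near $0$, with $S(0)=1$. Put $A=1/(1+2\sigma)$ and $B=1-A=2\sigma A$. Comparing coefficients gives
\[
S=1-Au-Cu^2+O(u^3),\qquad C=\frac{AB+6mA^2}{1+12m+3n}.
\]
We look for functions with $S_-<S<S_+\le1$ for small $u>0$, such that on $(0,1]$
\begin{equation}
\mathcal D[S_+]\ge\int_0^u\frac{1-s}{S_-}\,ds,\qquad
\mathcal D[S_-]\le\int_0^u\frac{1-s}{S_+}\,ds.\label{pair}
\end{equation}

If $\sigma>1$, take $S_+=1$ and $S_-=\sqrt{1-u}$. The ordering near zero holds because $A<\frac13$. Also $\mathcal D[S_+]=u$ and $\mathcal D[S_-]\le u-\frac12\sigma u^2$, which give (\ref{pair}).

If $\frac45\le\sigma\le1$, then $\frac13\le A\le\frac5{13}$. Take
\[
S_+=1-Au,\qquad S_-^2=(1-u)(1+\gamma u)=S_+^2-B^2u^2.
\]
Since $6mA\le B$, we have $0<C\le B^2/(\sigma(1+3\sigma))<\frac12B^2$, and this is the ordering near zero. Next,
\[
(1-Bs)^2(1+\gamma s)=1-s+B(2-3B)s^2+B^2\gamma s^3\ge1-s,
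\]
so $(1-s)/S_-\le1-Bs$. As $\mathcal D[S_+]=u-\frac12Bu^2+2mA^2u^3$, the first inequality in (\ref{pair}) follows. For the second, use $S_+-S_-\ge\frac12B^2u^2$ and $1/(1-As)\le1+As/B$ to get
\begin{align*}
\mathcal D[S_-]&\le u-\tfrac12Bu^2-\bigl(2m\gamma+\tfrac12nB^2\bigr)u^3,\\
\int_0^u\frac{1-s}{S_+}\,ds&=u-\tfrac12Bu^2-AB\int_0^u\frac{s^2\,ds}{1-As}
\ge u-\tfrac12Bu^2-\bigl(\tfrac13AB+\tfrac14A^2\bigr)u^3.
\end{align*}
Here $2m\gamma+\frac12nB^2\ge\frac2{13}\sigma>0.12$, while $\frac13AB+\frac14A^2=\frac13A-\frac1{12}A^2<0.12$.

In both cases we claim that $S_-<S<S_+$ on $(0,1]$. At a first contact with $S_+$ we would have $\mathcal D[S_+]\le\mathcal D[S]<\int_0^u(1-s)/S_-\,ds$, contrary to (\ref{pair}). A first contact with $S_-$ is excluded in the same way. This includes the possibility that $S\to0$ as $u\to1$, for then the integral in (\ref{S}) converges and $S^2$ is $C^1$ up to $u=1$. Thus $u$ crosses $1$ with $u'>0$.

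The bound $S<S_+$ persists while $u'>0$. Indeed, for $s>1$ and up to a first contact, $(1-s)/S\le1-s\le1-Bs$, so the same argument applies. Integrating (\ref{S}) gives
\begin{equation}
\frac m2u'^2+n\int_0^usS\,ds+\frac g2u^2=\int_0^u\frac{(u-s)(1-s)}{S}\,ds.\label{twice}
\end{equation}
Use $S\ge\sqrt{1-s}$ for $s\le1$ and $S\le1$ for $s\ge1$. With $u=1+h$ and $h>0$, we find
\begin{equation}
\tfrac12g(1+h)^2+\tfrac16h^3\le\tfrac25+\tfrac23h.\label{h}
\end{equation}
Hence $h<2.28$. There is no equilibrium above $1$, so $t_1$ exists and (\ref{h}) holds with $h=M-1$.

If $M>\frac{12}{25}+\frac{14}5r$, then $g>(2.28-h)/2.8$. Substituting in (\ref{h}) and multiplying by $420$ gives $3-13h+21h^2-5h^3<0$. But for $h\le1$ this cubic is at least $3-13h+16h^2>0$, and for $1\le h\le2.28$ we have $21h-5h^2>13$. This proves Lemma \ref{rise}.

\subsection{Proof of Lemma \ref{size}}

Let $s=\sqrt r\in[\frac12,1]$. Since $\alpha\ge s$, Lemma \ref{rise} gives
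\[
\frac{\rho M}\theta\le e^{-\chi(s)},\qquad \chi(s)=\frac{\pi s}{\sqrt{4-s^2}}-\log(0.768+4.48s^2).
\]
Both $\pi s/\sqrt{4-s^2}$ and $-\log(0.768+4.48s^2)$ are convex on $[\frac12,1]$. Also $\chi(0.8)>0.07$ and $|\chi'(0.8)|<0.1$. Hence $\chi>0$ on this interval, and $\rho M<\theta$.

Next, $r\ge\frac4{15}$ gives $\rho\le e^{-\pi/\sqrt{14}}<0.433$. Moreover
\[
\frac{gM}\kappa\le\frac{2(1-r)(0.48+2.8r)}{1+r}<1.44,
\]
because $5.6r^2-3.2r+0.48$ has negative discriminant. Since $0.433\cdot1.44<\theta$, the lemma follows.

\section{Proof of Lemma \ref{slow}}\label{appB}

On $\Gamma$ we have
\[
m=\tfrac4{15}-\tfrac n3,\qquad g=\tfrac{11}{15}-\tfrac{2n}3,\qquad A=\tfrac5{13},\qquad\gamma=\tfrac3{13}.
\]
The condition $ng\le m$ becomes $5n^2-8n+2\ge0$, and so $n<\frac5{16}$. Put $h=M-1$.

\subsection{The speed above the level $1$}
Let $j=n/m$. Then $1/m=5(3+j)/4$ and $g/m=(11+j)/4$. From (\ref{factor}),
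\[
j=(k-1)\frac{4k^2+4k+15}{4k^2-k+5},\qquad (k-j)(mk^2+g)=1-jg\ge0,
\]
\[
2b-a^2=\tfrac12(11+j)+k^2-j^2.
\]
The first relation gives $k\ge1$ and then $j\le3(k-1)$. The second gives $k\ge j$. Using $k\ge1+j/3$ when $j\le\frac32$, and $k\ge j$ otherwise, we get $2b-a^2\ge\frac{25}4$. By Lemma \ref{top} and Proposition \ref{comp}(b), on both sides of the first maximum,
\begin{equation}
|u'|\ge\tfrac52\sqrt{q(h-q)}\quad(q=u-1\ge0),\qquad \int_1^M|u'|\,du\ge\frac{5\pi}{16}h^2>0.98h^2.\label{hump}
\end{equation}

\subsection{The height}
We use Lemma \ref{rise}, with the inequalities $(1+\gamma u)^{-1/2}\le1-\frac12\gamma u+\frac38\gamma^2u^2$ and $(1+\gamma u)^{1/2}\ge1+u/10$ on $[0,1]$. They give
\[
\int_0^1\frac{1-u}S\,du\le\frac23-\frac{2\gamma}{15}+\frac{2\gamma^2}{35}<0.639,\qquad
\int_0^1\frac{(1-u)^2}S\,du\le\frac25-\frac{2\gamma}{35}+\frac{2\gamma^2}{105}<0.388,
\]
and $\int_0^1uS\,du\ge\frac4{15}+\frac8{525}>0.28$. Also $S\le\frac8{13}$ on $[1,M)$. Hence (\ref{twice}) at $u=M$, together with (\ref{hump}), yields
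\[
P(h):=\tfrac12g(1+h)^2+n(0.28+0.98h^2)+0.27h^3-0.388-0.639h\le0.
\]
The function $P$ is convex on $[0,\infty)$, and $P(0)<0$. Expanding, we find
\[
P(0.15+0.64n)\ge0.0019-0.103n^2+0.335n^3>0,
\]
since the maximum of $0.103n^2-0.335n^3$ for $n\ge0$ is less than $0.0015$. Therefore
\begin{equation}
h<0.15+0.64n.\label{height}
\end{equation}

\subsection{The descent}
Suppose that $p\in\overline\Lambda$. Then $t_2$ exists and (\ref{star}) holds, by Lemma \ref{boundary} if $p\notin\Lambda$. At a first zero of $u'$ after $t_2$ with $u>0$, we would have $z\ge u$ and $\Phi=\kappa u^2-(u+\theta)z<0$. So $u'<0$ after $t_1$ until $u$ reaches zero, at some $t_0\le\infty$.

If $t_0<\infty$, then $\Phi(t_0)\ge0$. This follows from (\ref{star}) when $z(t_0)\ge0$, and from the definition of $\Phi$ otherwise. With $v=|u'(t_0)|$, it says that $z(t_0)\le\frac45mv^2$. Hence at $t_0$
\begin{equation}
H+\tfrac13y=-\tfrac12mv^2+\tfrac13(z+mv)\le m\bigl(\tfrac13v-\tfrac7{30}v^2\bigr)\le\tfrac5{42}m<0.032.\label{end}
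\end{equation}
If $t_0=\infty$, the left side tends to zero and the same bound holds.

On the other hand $H+\frac13y$ vanishes at $-\infty$, and its derivative is
\[
nu'^2+u(1-u)(u+\tfrac13).
\]
We integrate this over $(-\infty,t_0)$ in three parts. On the rise to $u=1$, Lemma \ref{rise} gives $1/S\ge1+Au+A^2u^2$, so the contribution is at least
\[
0.28n+\tfrac13+\tfrac5{36}A+\tfrac7{90}A^2>0.28n+0.398.
\]
On the descent from $1$ to $0$, the arithmetic-geometric mean inequality and $\sqrt{u+1/3}\ge(1+u)/\sqrt3$ show that the contribution is at least
\[
2\sqrt n\int_0^1\sqrt{u(1-u)(u+\tfrac13)}\,du\ge\frac{\sqrt3\,\pi}8\sqrt n\ge0.68\sqrt n.
\]
By (\ref{hump}), the part with $u>1$ contributes at least
\[
1.96nh^2-\frac45\int_0^h\frac{q(1+q)(\frac43+q)}{\sqrt{q(h-q)}}\,dq
=1.96nh^2-\pi\Bigl(\frac8{15}h+\frac7{10}h^2+\frac14h^3\Bigr).
\]
Comparison with (\ref{end}) gives
\[
0.366+0.28n+0.68\sqrt n<1.68h+(2.2-1.96n)h^2+0.79h^3.
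\]
The right side increases with $h$. By (\ref{height}) it is at most $0.305+1.49n+0.68n^2-0.59n^3$, which is at most $0.305+1.65n$ for $n\le\frac5{16}$. Thus
\[
0.061+0.68\sqrt n-1.37n<0.
\]
But this function of $n$ is concave, and it is positive at $n=0$ and at $n=\frac5{16}$. The contradiction proves Lemma \ref{slow}.

\end{document}
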